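\documentclass[11pt,a4paper]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools,enumitem,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=black,urlcolor=black,linkcolor=black]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}
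\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\im}{Im}

\title{Optimal monotonicity testing in high dimensions under noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many noisy evaluations of a regression function of $d$ variables are needed to test whether it is monotone? We answer this question for designed experiments, assuming only that the function is bounded. For Gaussian or binary responses, and alternatives at $L^p$-distance $\eps$ from monotonicity with $1\le p\le2$, the minimax sample size is
\[
\frac{d}{\eps^2\log^3 d}
\]
up to a factor polylogarithmic in $1/\eps$ and free of $d$. The dependence on the dimension is thus determined up to constants. On the Boolean cube, with $p<2$ and $\eps\ge d^{-1/14}$, so is the dependence on $\eps$. Noise raises the complexity of monotonicity testing from $d^{1/2+o(1)}$ to almost $d$, but the optimal test still takes fewer observations than there are variables. It averages Chebyshev polynomials of the main effects of randomly placed factorial experiments, and its design is fixed in advance. The lower bound holds for all sequential designs and already for analytic single-index functions. We also give a test that adapts to an unknown $\eps$. In univariate regression with $n$ equidistant observations and H\"older smoothness $\beta$, it reaches $L^2$-separation $n^{-\beta/(2\beta+1)}$ in worst-case time $n^{2\beta/(2\beta+1)}$, both up to logarithms.
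\end{abstract}

\section{Introduction}

Many systems are expected to respond monotonically to each of their inputs. The probability of a toxic reaction should not fall when one dose in a drug combination is raised. The mean throughput of a simulated network should not fall when one link gains capacity. In such examples the investigator chooses the inputs, the output is random, and every evaluation has a cost. Estimating a monotone function of many variables is subject to the curse of dimensionality \cite{HWCS}, so one would like to check monotonicity without estimating the function.

Let $f:[0,1]^d\to[-1,1]$ be an unknown Borel function. We choose design points $X_1,X_2,\dots$, possibly at random and depending on earlier responses. Given the past and $X_l$, the response follows one of two models:
\begin{enumerate}
\item[(G)] $Y_l=f(X_l)+\sigma\xi_l$, with $\xi_l$ standard Gaussian and $\sigma>0$ known;
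\item[(B)] $Y_l\in\{-1,1\}$ has mean $f(X_l)$. In this case we put $\sigma=1$.
\end{enumerate}
No smoothness is assumed. Let $\M$ be the set of functions that are nondecreasing in every coordinate, and let $\dist_p(f)=\inf_{h\in\M}\|f-h\|_p$, with respect to the uniform distribution. We test
\begin{equation}\label{e:problem}
H:\ f\in\M\qquad\text{against}\qquad \dist_p(f)\ge\eps .
\end{equation}
The \emph{minimax sample size} $N_p^*(d,\eps)$ is the smallest $n$ for which some test that never takes more than $n$ observations has both error probabilities at most $1/3$. Majority voting reduces them to $\alpha$ at the price of a factor $O(\log(1/\alpha))$.

\subsection{Related work}

In statistics, the minimax theory of monotonicity testing has mostly concerned one variable and a design outside the statistician's control. Multiscale tests are optimal against H\"older alternatives in supremum-type distances \cite{DS,BHL,Che}. For $L^p$-distances, Juditsky and Nemirovski \cite{JN} showed that testing a smooth signal is as hard as estimating it, up to logarithms. Our starting point is the paper of Li, Liu and Munk \cite{LLM}, who brought the spot-checkers of \cite{EKKRV} into this setting. Their test FOMT compares local estimates at a few random pairs of points. It is minimax optimal for smoothness $\beta\le 2$, and its runtime lies between $n^{2\beta/(2\beta+1)}$ and $n$, up to logarithms, depending on the signal. Their work raises the question of how many noisy values a monotonicity test has to look at.

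Computer science has studied this question in high dimensions, but for exact function values, beginning with \cite{GGLRS,DGLRRS}. For Boolean functions and fixed $\eps$, Khot, Minzer and Safra \cite{KMS} proved that $\sqrt d\,\mathrm{polylog}(d)$ values suffice on $\{0,1\}^d$. Black, Chakrabarty and Seshadhri \cite{BCS2} obtained $d^{1/2+o(1)}$ on general product spaces. These bounds extend to bounded real functions by thresholding \cite{BRY}; see also \cite{FP} for Lipschitz functions. Chen et al.\ \cite{CCCPS} recently showed that the exponent $1/2$ is optimal even for sequential designs. With a uniformly random design, $\exp(c\sqrt d)$ values are necessary \cite{Bla}, so control of the design is essential in high dimensions. As far as we know, no lower bound beyond the noiseless one was available for \eqref{e:problem}, and no test with $o(d)$ noisy observations was known.

The closest result with noise is parametric. Blanchard, Carpentier and Gutzeit \cite{BCG} test whether all $d$ coordinates of a Gaussian mean have a prescribed sign. Using priors from \cite{JN}, they place the sample size for unit Euclidean separation between the orders $d/\log^3d$ and $d$.

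\subsection{Our contribution}

We show that the smaller of these two orders is the right one for the fully nonparametric problem \eqref{e:problem}; see Table~\ref{tab}.

\begin{enumerate}[label=\roman*.]
\item \emph{The minimax sample size.} For $\sigma\ge1$, $p\in[1,2]$, all $d\ge2$ and all small $\eps$,
\[
\frac{\sigma^2d}{\eps^2\log^3d}\ \lesssim\ N_p^*(d,\eps)\ \lesssim\ \frac{\sigma^2d}{\eps^2\log^3d}\,\log^8\frac1\eps
\]
with universal constants (Theorem~\ref{t:main}). The separation rate is therefore nearly parametric in every dimension.

\item \emph{What makes the problem hard.} The upper bound uses a non-sequential design and covers all bounded measurable functions. The lower bound allows sequential designs and uses only analytic single-index functions. For fixed $\eps$, neither sequential sampling nor such structure saves more than a constant factor. Noise, in contrast, nearly squares the complexity.

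\item \emph{Adaptivity and sublinear worst-case time.} A simpler test needs no knowledge of $\eps$ and loses only logarithmic factors (Theorem~\ref{t:adapt}). In the model of \cite{LLM}, with separation measured in $L^2$, it gives a runtime that is polynomially sublinear even under the null hypothesis (Corollary~\ref{c:fixed}).
\end{enumerate}

\begin{table}[t]
\centering\small
\caption{Observations needed at a small fixed distance from the null hypothesis.}\label{tab}
\begin{tabular}{lllll}
\toprule
Responses & Design & Lower bound & Upper bound & Reference\\
\midrule
Exact, Boolean & uniform & $\exp(c\sqrt d)$ & $\exp(d^{1/2+o(1)})$ & \cite{Bla}\\
Exact, Boolean & chosen & $d^{1/2-\delta}$, any $\delta>0$ & $d^{1/2+o(1)}$ & \cite{CCCPS,KMS,BCS2}\\
$d$ Gaussian means & --- & $d/\log^3d$ & $d$ & \cite{BCG}\\
Noisy, any bounded $f$ & chosen & $d/\log^3d$ & $d/\log^3d$ & Theorem~\ref{t:main}\\
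\bottomrule
\end{tabular}
\end{table}

The main work is to show that a function far from $\M$, unless it is visibly too irregular to be monotone, has negative main effects on random subcubes of dimension $d^{1/3}$. This reduction must not lose any factor that grows with $d$, although the size, the spatial scale and the sparsity of the violations are all unknown.

Several tools come from earlier work. The reduction starts from a directed isoperimetric inequality for real functions (Proposition~\ref{p:iso}). Its proof adapts the sorting and telescoping argument of \cite{KMS,PRW} and the tracker functions of \cite{BCS1}. Passing from lines to pairs uses the median argument behind the heavy points of \cite{EKKRV,LLM}. Unbiased polynomial estimators of nonsmooth functionals appear in \cite{LNS,CL,WY}, and the division of a budget over signal sizes is standard in property testing \cite{BRY}. Our least favorable priors modify those of \cite{JN,BCG}. Moment-matched coefficients were used for noiseless, non-sequential monotonicity testing in \cite{CDST}.

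We do not determine the power of $\log(1/\eps)$. Our constants are large, and the test of Section~\ref{s:basic} is meant to establish the rate.

\subsection{Outline and notation}

Section~\ref{s:basic} presents the test and its optimality, Section~\ref{s:comp} its cost, and Section~\ref{s:adapt} the adaptive test. Proofs are in the appendix.

We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Constants are universal unless indicated otherwise. Put $[d]=\{1,\dots,d\}$ and $a_\pm=\max(\pm a,0)$. For a random variable, $\|\cdot\|_p$ is the $L^p$-norm over all randomness, points $x\in[0,1]^d$ being uniform. For $r\in\R^d$, let $|r|$ be the Euclidean norm and $\av{r}_s=(d^{-1}\sum_i|r_i|^s)^{1/s}$. The point $x^{i\to y}$ is $x$ with its $i$th coordinate replaced by $y$, and
\[
\Delta_if(x,y)=f(x^{i\to x_i\wedge y})-f(x^{i\to x_i\vee y}).
\]
A positive value of $\Delta_if$ is a violation of monotonicity. Finally, $T_K$ is the Chebyshev polynomial of degree $K$.

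\section{The basic testing procedure for known \texorpdfstring{$\eps$}{epsilon}}\label{s:basic}

We describe the test in model (B), under the condition
\begin{equation}\label{e:regime}
d\ge d_0,\qquad d^{-1/13}\le\eps\le e^{-8},
\end{equation}
where $d_0$ is a large constant. Smaller $d$ or $\eps$ are covered by Section~\ref{s:adapt}, and Gaussian responses by Remark~\ref{r:noise}. Throughout,
\[
t=d^{-2/3},\qquad m=td=d^{1/3},\qquad L=\log(1/\eps).
\]

\begin{definition}[Random subcube]\label{d:cube}
A \emph{partner} of $s\in[0,1]$ is $y=s+2^{-k}U \bmod 1$. Here $U$ is uniform on $[-1,1]$ and, independently, $k\in\{0,1,\dots\}$ is drawn with probability $1/((k+1)(k+2))$.

A \emph{random subcube} consists of a uniform point $x$, independent partners $y_i$ of its coordinates, and a set $I$ containing each $i\in[d]$ independently with probability $t$. For $\omega\in\{-1,1\}^I$, the vertex $x(\omega)$ agrees with $x$ outside $I$. Its coordinate $i\in I$ is $x_i\vee y_i$ if $\omega_i=1$, and $x_i\wedge y_i$ otherwise. With $\omega$ uniform, the \emph{main effects} and the \emph{violation} of the subcube are
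\[
\theta_i=\E_\omega[\omega_if(x(\omega))],\quad i\in I,\qquad\qquad v=\Bigl(\frac1m\sum_{i\in I}(\theta_i)_-^4\Bigr)^{1/4}.
\]
\end{definition}

Each pair $(x_i,y_i)$ is exchangeable, with uniform marginals. If $f$ is monotone, then all $\theta_i\in[0,1]$. The polynomial $h(\theta)=T_K(1-\theta)$ is bounded by one on $[0,1]$ and grows rapidly once $\theta<-K^{-2}$. This suggests estimating $\sum_ih(\theta_i)$.

\paragraph{The local test of degree $K$.} If $|I|>2m$, accept. Otherwise put
\[
n_K=C_0K^4/\log^3m,\qquad a=4\sqrt{\log(m)/n_K}.
\]
Draw $N\sim\mathrm{Poisson}(n_K)$ independent uniform sign vectors $\omega^l$, observe $Y_l$ at $x(\omega^l)$, and set $Z_{l,i}=Y_l\omega^l_i$. With $e_k$ the $k$th elementary symmetric polynomial, compute
\[
\hat\theta_i=\frac1{n_K}\sum_{l=1}^NZ_{l,i},\qquad \hat h_i=\sum_{k=0}^K\frac{h^{(k)}(0)}{n_K^{k}}\,e_k(Z_{1,i},\dots,Z_{N,i}).
\]
This run raises an alarm if $\min_{i\in I}\hat\theta_i\le-a$ or $\sum_{i\in I}(\hat h_i-1)\ge m$. The local test performs $18$ independent runs on the same subcube, and rejects if all raise an alarm.

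Lemma~\ref{l:local} fixes $C_0$ and shows that the local test detects $v\ge C_1/K^2$, for a constant $C_1$. The violation $v$ may be small on most subcubes or large on a few. We therefore examine a few subcubes with a high degree and many with a low degree. For a small constant $c_0$, put
\begin{equation}\label{e:Wq}
W=\frac{c_0\eps}{L^2\sqrt d},\qquad q=2-\frac1L,
\end{equation}
and
\[
K_j=2^j\lceil\log m\rceil,\qquad u_{-1}=2,\qquad u_j=C_1/K_j^2,\qquad B_j=\lceil16(u_{j-1}/W)^q\rceil\qquad(j\ge0).
\]
Let $J$ be the first index with $u_J\le W/2$. The resulting procedure is Algorithm~\ref{a:main}. Its first two lines exploit the stability of monotone functions under small random perturbations, cf.\ \cite{BT}.

\begin{algorithm}[h]
\caption{Random subcube test $\Phi$}\label{a:main}
\begin{algorithmic}[1]
\State On each of $\lceil10^6\eps^{-4}\rceil$ random subcubes, observe $Y_1,Y_2$ at $x$ and $Y_1',Y_2'$ at one uniform vertex
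\If{the average of $(Y_1-Y_1')(Y_2-Y_2')$ exceeds $\eps^2/8$} \Return $\Phi=1$\EndIf
\For{$j=0,\dots,J$}
\State Apply the local test of degree $K_j$ to $B_j$ independent random subcubes
\If{one of them rejects} \Return $\Phi=1$\EndIf
\EndFor
\State \Return $\Phi=0$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Error probabilities]\label{t:errors}
In model {\rm(B)} and under \eqref{e:regime}, we have $\P_f(\Phi=1)\le1/10$ if $f\in\M$, and $\P_f(\Phi=1)\ge9/10$ if $\dist_2(f)\ge\eps$.
\end{theorem}

\begin{theorem}[Minimax optimality]\label{t:main}
There is a constant $\eps_0>0$ such that the following holds in models {\rm(G)} and {\rm(B)}, for all $d\ge2$, $\eps\le\eps_0$ and $p\in[1,2]$.
\begin{enumerate}[label=(\roman*)]
\item Upper bound: with a design that does not depend on the responses,
\[
N_p^*(d,\eps)\lesssim\frac{(\sigma\vee1)^2\,d}{\eps^2\log^3d}\,\log^8\frac1\eps .
\]
\item Lower bound: among all sequential designs,
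\[
N_p^*(d,\eps)\gtrsim\frac{\sigma^2d}{\eps^2\log^3d}.
\]
\item Boolean cube: if the domain is $\{0,1\}^d$, and $p<2$, $\sigma\ge1$ and $\eps\ge d^{-1/14}$, then
\[
N_p^*(d,\eps)\asymp\frac{\sigma^2d}{\eps^2\log^3d},
\]
with constants depending only on $p$.
\end{enumerate}
\end{theorem}

\begin{remark}[Reduction to binary responses]\label{r:noise}
In model (G), an average of $\lceil\sigma^2\rceil$ replicates is $f(x)+\xi$ with $\P(|\xi|\le1)\ge2/3$. Let $U$ be uniform on $[-2,2]$. Then $\sign(f(x)+\xi-U)$ is a binary response with mean $\psi(f(x))$, where $\psi$ is continuous and has slope at least $\P(|\xi|\le1)/2\ge1/3$ on $[-1,1]$. Thus $\psi\circ f$ is monotone if $f$ is. Moreover $\dist_p(\psi\circ f)\ge\dist_p(f)/3$, as one sees by clipping a monotone approximation to $\psi([-1,1])$ and applying $\psi^{-1}$. The same argument covers i.i.d.\ additive errors of any unknown law with $\P(|\xi|\le1)\ge2/3$.
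\end{remark}

\section{Computational complexity analysis}\label{s:comp}

We count arithmetic operations and random draws at unit cost.

\begin{theorem}[Computation]\label{t:cost}
Under \eqref{e:regime}, the whole design of Algorithm~\ref{a:main} can be drawn in advance. Its expected size is at most some $\bar n\lesssim dL^8/(\eps^2\log^3d)$, and the expected runtime is $O(d\bar n)$.
\end{theorem}

The runtime bound is thus of the order needed to write down $\bar n$ design points.

The third power of the logarithm has the following origin. In the hardest case, a constant fraction of the variables have main effects of size $-\eps/\sqrt d$. Certifying the sign of any one of them takes about $d/\eps^2$ observations. A polynomial of degree $K$ resolves a distance $K^{-2}$ at the end of an interval, so we need $K^4\asymp d/\eps^2$. Its unbiased estimator from $n$ observations has variance at most $\exp(3(K^4/n)^{1/3})$ under the null. The same observations give about $m$ uncorrelated estimators, so we can afford a variance that is a small power of $m$. This permits $n\asymp K^4/\log^3m$. In this case the test rejects without identifying an offending variable.

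\section{Adaptivity}\label{s:adapt}

When $\eps$ is unknown, we use a test that compares pairs of points, as FOMT does, and runs until it finds a violation. A \emph{random pair} consists of a uniform point $x$, a uniform index $i\in[d]$ and a partner $y$ of $x_i$. Fix $\alpha\in(0,1)$ and let $b=\lceil6\log(2/\alpha)\rceil$.

\begin{algorithm}[h]
\caption{Adaptive pair test}\label{a:pair}
\begin{algorithmic}[1]
\For{stages $k=1,2,\dots$ and, within each stage, $j=0,\dots,k$}
\State Set $a_j=2^{-j-2}$ and $\delta_k=\alpha8^{-k}/(3b)$, and draw $b4^{k-j}$ random pairs
\State For each pair, estimate $\Delta=\Delta_if(x,y)$ from replicates, so that $\P(|\hat\Delta-\Delta|\ge a_j)\le\delta_k$
\If{some $\hat\Delta\ge a_j$} reject and stop\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Adaptation]\label{t:adapt}
Let $d\ge1$ and consider model {\rm(G)} or {\rm(B)}. If $f\in\M$, the probability that Algorithm~\ref{a:pair} ever rejects is at most $\alpha$. If $\dist_2(f)\ge\eps>0$, then with probability at least $1-\alpha$ it rejects within
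\[
C_\alpha(\sigma\vee1)^2\,\frac d{\eps^2}\,\log^4\frac{2d}\eps
\]
observations, where $C_\alpha$ depends only on $\alpha$.
\end{theorem}

For smooth functions, neighboring observations can replace replicates. Consider the model of \cite{LLM}, namely $Y_l=f(l/n)+\sigma\xi_l$ for $l\in[n]$. Assume that $|f|\le1$ and that $f$ belongs to a known H\"older ball of order $\beta>0$.

\begin{corollary}[Fixed design]\label{c:fixed}
Let $n$ be large and $\eps\ge\eps_n=C(\log n)(\log(n)/n)^{\beta/(2\beta+1)}$. There is a test of $f\in\M$ against $\dist_2(f)\ge\eps$ with error probabilities at most $\alpha$ and worst-case runtime $O(\eps^{-2}\log^4n)$. For small $\eps$, every test with error probabilities at most $1/3$ must read $\gtrsim\eps^{-2}$ observations. The constants depend on $\alpha$, $\sigma$ and the H\"older ball.
\end{corollary}

At $\eps=\eps_n$ the worst-case runtime is $O(n^{2\beta/(2\beta+1)}\log^2n)$. For $\beta>1$, the separation $\eps_n$ agrees up to logarithms with the minimax rate found in \cite{JN} for white noise. FOMT needs time $O(n\log^2n)$ in the worst case, but its guarantee concerns supremum-type distances, so the two results are complementary.

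\appendix

\section{Distance to monotonicity and violations along lines}

\subsection{A directed isoperimetric inequality}

For $r\in\R^d$ and $p\in(1,2]$, define the Lorentz functional
\[
[r]_p^p=\int_0^\infty pw^{p-1}\,\#\{i:|r_i|>w\}^{p/2}\,dw .
\]
It is continuous in $r$, and $[r]_2=|r|$. For $s>2$,
\begin{equation}\label{e:lorentz}
|r|\le[r]_p\le\frac{s}{s-2}\sqrt d\,\av r_s .
\end{equation}
The first bound is Minkowski's inequality in $\ell^{2/p}$, applied to $|r_i|^p=\int pw^{p-1}\1\{|r_i|>w\}dw$. The second follows from $\#\{i:|r_i|>w\}\le d\min\{1,(\av r_s/w)^s\}$.

\begin{proposition}\label{p:iso}
Let $g,g_1,\dots,g_d$ be bounded Borel functions on $[0,1]^d$, with $g_i$ nondecreasing in the $i$th coordinate. Put $r(x)=(g(x)-g_i(x))_{i\in[d]}$. Then $\dist_p(g)\lesssim\|\,[r]_p\|_p$, uniformly in $p\in(1,2]$.
\end{proposition}

We need an undirected inequality on the discrete cube. Its proof uses the semigroup formula of \cite{IVV}.

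\begin{lemma}\label{l:cube}
Let $G,G_1,\dots,G_k$ be functions on $\{-1,1\}^k$, where $G_j$ does not depend on the $j$th coordinate. For $p\in(1,2]$,
\[
\|G-\E G\|_p\le\frac\pi2\Bigl\|\Bigl(\sum_j(G-G_j)^2\Bigr)^{1/2}\Bigr\|_p .
\]
\end{lemma}

\begin{proof}
Let $D_j$ be the identity minus the average over coordinate $j$, and $P_s=\exp(-s\sum_jD_j)$. Then $P_s\phi(\omega)=\E_\xi\phi(\omega\xi)$ for independent signs $\xi_j$ with mean $e^{-s}$. Let $\tilde\xi_j$ be $\xi_j$ standardized. Checking on monomials gives
\[
D_jP_s\phi(\omega)=(e^{2s}-1)^{-1/2}\,\E_\xi[\tilde\xi_j\phi(\omega\xi)].
\]
By Bessel's inequality, $\sum_j(D_jP_s\phi)^2\le(e^{2s}-1)^{-1}P_s(\phi^2)$. Since $D_j$ is self-adjoint and $D_jG_j=0$,
\[
\E[(G-\E G)\phi]=\int_0^\infty\sum_j\E[(G-G_j)D_jP_s\phi]\,ds .
\]
Let $p^*\ge2$ be the conjugate exponent, so that $\|(P_s\phi^2)^{1/2}\|_{p^*}\le\|\phi\|_{p^*}$. The claim follows from the Cauchy--Schwarz and H\"older inequalities, duality, and $\int_0^\infty(e^{2s}-1)^{-1/2}ds=\pi/2$.
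\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:iso}]
Averages over dyadic cubes preserve monotonicity in each direction, and converge boundedly almost everywhere. So it suffices to treat functions on a finite grid.

\emph{Step 1: sorting.} Fix a direction $j$ and two positions on that axis. A \emph{comparator} replaces the values at these positions by their minimum and maximum, in increasing order, on every line in direction $j$. It is an $L^p$-contraction, fixes functions that are monotone in direction $j$, and preserves monotonicity in every other direction. The operator $S_j$ that sorts all lines in direction $j$ is a composition of comparators, and has the same properties. For a list $A$ of distinct directions, let $S_A$ apply the $S_j$, $j\in A$, in the listed order.

\emph{Step 2: a decreasing quantity.} Write $r_A=(r_i)_{i\in A}$ and
\[
\cE(A)=\E\bigl([(r_A)_+]_p^p+[(r_A)_-]_p^p\bigr).
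\]
By \eqref{e:lorentz}, $\E|r_A|^p\le\cE(A)$. We claim that $\cE(A)$ does not increase when one comparator is applied to $g$ and to all $g_i$. Integrating first over $\tau'$ shows that
\[
[(r_A(x))_+]_p^p=p(p-1)\iint_{\tau<\tau'}(\tau'-\tau)^{p-2}\,\1\{g(x)>\tau'\}\,\#\{i\in A:g_i(x)<\tau\}^{p/2}\,d\tau\,d\tau' .
\]
Fix $\tau,\tau'$ and a compared pair of points. Let $U,U'$ be the sets $\{i\in A:g_i<\tau\}$ at the two points. After the comparison, the set is $U\cup U'$ at the lower point and $U\cap U'$ at the upper point. If $g>\tau'$ at both points, concavity gives
\[
|U\cup U'|^{p/2}+|U\cap U'|^{p/2}\le|U|^{p/2}+|U'|^{p/2}.
\]
If $g>\tau'$ at exactly one point, then afterwards this is the upper point, and $|U\cap U'|\le|U|\wedge|U'|$. Otherwise the pair contributes zero both before and after. The negative parts are symmetric, so the claim holds.

\emph{Step 3: sorting a random half.} Fix a list $A$ and let $B$ be a uniformly random sublist. For each $x$, apply Lemma~\ref{l:cube} to $G(B)=S_Bg(x)$ and $G_j(B)=S_Bg_j(x)$, $j\in A$. The function $G_j$ does not depend on whether $j\in B$, because $g_j$ stays monotone in direction $j$ throughout the sorting. Taking $p$th powers, averaging over $x$ and using Step 2, we get
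\[
\|S_Bg-\E_BS_Bg\|_p\le\tfrac\pi2\,\cE(A)^{1/p}.
\]
The complementary sublist $B'$ is also uniform, so $\|S_Bg-S_{B'}g\|_p\le\pi\cE(A)^{1/p}$. The contraction $S_{B'}$ fixes $S_{B'}g$. Hence
\begin{equation}\label{e:half}
\|S_{B'}S_Bg-S_Bg\|_p\le2\|S_Bg-S_{B'}g\|_p\le2\pi\,\cE(A)^{1/p}.
\end{equation}

\emph{Step 4: telescoping.} Let $A_k$ contain each direction independently with probability $2^{-k}$, listed in uniformly random order. Put $E_k=\|g-S_{A_k}g\|_p$. If $A=A_k$ in Step 3, then $B$ has the law of $A_{k+1}$. By symmetry, $B$ followed by $B'$ has the law of $A_k$. Jensen's inequality gives $\E\,\cE(A_k)\le2^{-kp/2}\cE([d])$. So \eqref{e:half} implies
\[
E_k\le E_{k+1}+2\pi\,2^{-k/2}\cE([d])^{1/p}.
\]
Since $E_k\to0$ and $S_{A_0}g\in\M$, we obtain $\dist_p(g)\le E_0\lesssim\cE([d])^{1/p}\lesssim\|\,[r]_p\|_p$.
\end{proof}

\subsection{From lines to random pairs}

The next lemma shows that the error of an isotonic median fit is witnessed by a partner, and that fine scales are rarely needed for this.

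\begin{lemma}\label{l:line}
Let $\phi:[0,1]\to[-1,1]$ be Borel and $V=\iint|\phi(s)-\phi(s')|\,ds\,ds'$. There are a nondecreasing $\hat\phi:[0,1]\to[-1,1]$ and a function $D:[0,1]\to[0,1]$ with the following properties, where $r=|\phi-\hat\phi|$ and $\ell=2+\log_2(1/D)$.
\begin{enumerate}[label=(\roman*)]
\item For almost every $s$ with $r(s)>0$, a partner $y$ of $s$ satisfies $\phi(s\wedge y)-\phi(s\vee y)\ge r(s)/2$ with probability at least $1/(8\ell(s)^2)$.
\item For all $u,\delta>0$, we have $\Leb\{r\ge u,\ D<\delta\}\le\sqrt\delta\,(4+8V/u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau\in\R$, let $c(\tau)$ be the largest minimizer on $[0,1]$ of
\[
\Psi_\tau(c)=\int_0^c\bigl(\1\{\phi>\tau\}-\1\{\phi\le\tau\}\bigr).
\]
For $\tau<\tau'$ the difference $\Psi_\tau-\Psi_{\tau'}$ is nondecreasing, so $c(\tau)\le c(\tau')$. By minimality, $\phi\le\tau$ on at least half of every interval with right endpoint $c(\tau)$. Likewise, $\phi>\tau$ on at least half of every interval with left endpoint $c(\tau)$.

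Put $\hat\phi(s)=\inf\{\tau:c(\tau)\ge s\}$ for $s>0$, and $\hat\phi(0)=-1$. If $r(s)=0$, put $D(s)=1$. Otherwise let $\tau=(\phi(s)+\hat\phi(s))/2$ and $D(s)=|c(\tau)-s|$. Note that $c(\tau)\ge s$ if $\phi(s)>\hat\phi(s)$, and $c(\tau)<s$ if $\phi(s)<\hat\phi(s)$.

(ii) Let $\eta=\sqrt\delta$. We may assume $\eta<1/4$. If $\hat\phi(\eta)<\tau<\tau'<\hat\phi(1-\eta)$, then $c(\tau)\ge\eta$ and $c(\tau')<1-\eta$. So both $\{\phi\le\tau\}$ and $\{\phi>\tau'\}$ have measure at least $\eta/2$, and $V\ge\|\phi-\int\phi\|_1\ge\eta(\tau'-\tau)/2$. Hence $\hat\phi(1-\eta)-\hat\phi(\eta)\le2V/\eta$, and
\[
\int_{2\eta}^{1-2\eta}\bigl(\hat\phi(s+\delta)-\hat\phi(s-\delta)\bigr)ds\le2\delta\bigl(\hat\phi(1-\eta)-\hat\phi(\eta)\bigr)\le4\eta V .
\]
If $r(s)\ge u$ and $D(s)<\delta$, then the corresponding $\tau$ lies in $[\hat\phi(s-\delta),\hat\phi(s+\delta)]$, as does $\hat\phi(s)$. So the integrand is at least $u/2$ at $s$. Markov's inequality, with $4\eta$ added for the two ends of the interval, gives (ii).

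(i) By (ii), $D>0$ almost everywhere. At least half of the points $y$ between $s$ and $c(\tau)$ satisfy the inequality in (i). Choose $k$ with $2^{-k-1}<D(s)\le2^{-k}$. The partner has density at least $2^{k-1}/(k+2)^2$ on that interval, and $k+2\le\ell(s)$.
\end{proof}

For a Borel function $g:[0,1]^d\to[-1,1]$, put $\rho_i(x)=\E_y(\Delta_ig(x,y))_+$, where $y$ is a partner of $x_i$.

\begin{proposition}\label{p:pairs}
\begin{enumerate}[label=(\roman*)]
\item For $7/4\le p<q\le2$ and $u\in(0,1]$,
\[
\dist_p(g)\lesssim u+\sqrt d\,\Bigl(\frac1{q-p}+\log\frac1u\Bigr)^2\,\|\av\rho_{2.1}\|_q .
\]
\item If $\dist_2(g)\ge\eps>0$, then a random pair satisfies $\E(\Delta_ig(x,y))_+^2\gtrsim\eps^2/(d\log^2(2d/\eps))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:line} on every line in direction $i$. This gives $g_i$, monotone in that direction, together with $r_i=|g-g_i|$, $D_i$, $\ell_i$ and $V_i$. These functions are Borel, since $\Psi_\tau(c)$ is continuous in $c$ and Borel in $\tau$ and the line. Below, $x$ and $i$ are uniform.

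(i) Let $R=\|\av\rho_{2.1}\|_q$. Since $\dist_p(g)\le1$, we may assume $R\le d^{-1/2}$. Let $y$ be uniform and independent of $x$, which describes a partner with $k=0$, an event of probability $1/2$. From $|\Delta|=2\Delta_+-\Delta$ we get
\[
\E V_i=\E|\Delta_ig(x,y)|\le4\E\rho_i+\frac2d\,\E\Bigl[g(x)\sum_{j=1}^d(2x_j-1)\Bigr]\le4R+\frac2{\sqrt d}\le\frac6{\sqrt d}.
\]
Lemma~\ref{l:line}(ii) now gives a bound that is free of $d$:
\[
\P(r_i\ge u/\sqrt d,\ D_i<\delta)\le52\sqrt\delta/u .
\]
Consequently $\Lambda_i=\ell_i^2\,\1\{r_i\ge u/\sqrt d\}$ satisfies $\|\Lambda_i\|_Q\lesssim(Q+\log(1/u))^2$ for all $Q\ge1$. By Lemma~\ref{l:line}(i), $r_i\le u/\sqrt d+16\Lambda_i\rho_i$ almost everywhere.

Take $Q=25/(q-p)$, so that $1/Q\le1/2.05-1/2.1$ and $1/Q\le1/p-1/q$. H\"older's inequality, first in $i$ and then in $x$, yields
\[
\|\av r_{2.05}\|_p\le u/\sqrt d+16\,\|\av\Lambda_Q\av\rho_{2.1}\|_p\le u/\sqrt d+16\,\|\Lambda_i\|_Q\,R .
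\]
Proposition~\ref{p:iso} and \eqref{e:lorentz} complete the proof.

(ii) Proposition~\ref{p:iso} with $p=2$ gives $\E r_i^2\gtrsim\eps^2/d$. For $u\le1$, let $\delta=(u^3/80)^2$. Since $r_i\le2$ and $V_i\le2$, Lemma~\ref{l:line} gives
\[
\E r_i^2\le u^2+4\cdot\frac{20\sqrt\delta}u+32\Bigl(2+\log_2\frac1\delta\Bigr)^2\E(\Delta_ig)_+^2 .
\]
The first two terms add up to $2u^2$. Take $u=c\eps/\sqrt d$ with $c$ small.
\end{proof}

\section{Proofs of the upper bounds}

\subsection{From random pairs to random subcubes}

Let $X'=x(\omega)$ be a uniform vertex of a random subcube. Given $x$, its coordinates are independent, and each is replaced by a partner with probability $t/2$. Define the smoothed function
\begin{equation}\label{e:smooth}
g(x)=\E[f(X')\mid x].
\end{equation}
In the next lemma, $\rho$ refers to $g$, while $v$ refers to $f$.

\begin{lemma}\label{l:sub}
For $q\in[7/4,2]$, we have $\|\av\rho_{2.1}\|_q\lesssim\|v\|_q+t$. This holds for any law of the partners.
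\end{lemma}

\begin{proof}
Define $g^{(i)}$ as in \eqref{e:smooth}, but leave coordinate $i$ unperturbed. Then $|g-g^{(i)}|\le t$. Averaging over the other coordinates of the subcube gives
\[
\E[\theta_i\mid x,y_i,\,i\in I]=-\tfrac12\Delta_ig^{(i)}(x,y_i).
\]
By Jensen's inequality, $\E[(\theta_i)_-\1\{i\in I\}\mid x]\ge t(\rho_i(x)/2-t)$.

Condition on $x$ and put $w=\E[v^{7/4}\mid x]^{4/7}$. Fix $u\ge4t$, let $A=\{i:\rho_i(x)>u\}$, and suppose that $\gamma=|A|/d>0$. The variable $M=|I\cap A|$ is binomial with mean $\mu=m\gamma$. Two applications of H\"older's inequality give
\[
\frac{\mu u}4\le\E\sum_{i\in I\cap A}(\theta_i)_-\le m^{1/4}\,\E[M^{3/4}v]\le m^{1/4}(\E M^{7/4})^{3/7}\,w .
\]
If $\mu\ge1$, then $\E M^{7/4}\le(2\mu^2)^{7/8}$, so $w\gtrsim u\gamma^{1/4}$. If $\mu<1$, then $\E M^{7/4}\le\E M^2\le2\mu$. Using $m=d^{1/3}$ and $d\ge1/\gamma$, we get in this case
\[
w\gtrsim u\gamma^{4/7}m^{9/28}=u\gamma^{4/7}d^{3/28}\ge u\gamma^{13/28}.
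\]
Thus, for every $u>0$, the fraction of indices with $\rho_i(x)>u$ is at most $(C(w+t)/u)^{28/13}$. Since $28/13>2.1$, integration over $u$ gives $\av{\rho(x)}_{2.1}\lesssim w+t$. Finally, $\|w\|_q\le\|v\|_q$ by Jensen's inequality.
\end{proof}

\subsection{The local test}

\begin{lemma}\label{l:local}
There are constants $C_0,C_1$ such that the following holds for large $d$, every $K\ge\log m$, and every fixed subcube with $|I|\le2m$. If all $\theta_i\ge0$, the local test rejects with probability at most $d^{-3}$. If $v\ge C_1/K^2$, it rejects with probability at least $1/2$.
\end{lemma}

\begin{proof}
Consider one run and write $n=n_K$. Choose $C_0$ with $8C_0^{-1/4}+3C_0^{-1/3}\le1/4$.

\emph{Moments.} We have $\E Z_{l,i}=\theta_i$. Since $Y_l^2=1$, also $\E Z_{l,i}Z_{l,j}=\1\{i=j\}$. As $N$ is Poisson,
\[
\E\prod_{l=1}^N\Bigl(1+\frac{zZ_{l,i}}n\Bigr)\Bigl(1+\frac{z'Z_{l,j}}n\Bigr)=\exp\Bigl(z\theta_i+z'\theta_j+\1\{i=j\}\frac{zz'}n\Bigr).
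\]
Apply, in each of $z$ and $z'$, the linear functional $z^k\mapsto h^{(k)}(0)$ on power series. It maps $\prod_l(1+zZ_{l,i}/n)$ to $\hat h_i$, and $z^ke^{z\theta}$ to $h^{(k)}(\theta)$. Together with the case $z'=0$, this shows that the $\hat h_i$ are uncorrelated, with
\[
\E\hat h_i=h(\theta_i),\qquad\Var\hat h_i=\sum_{k\ge1}\frac{h^{(k)}(\theta_i)^2}{k!\,n^k}.
\]

\emph{Derivatives.} We use the classical facts \cite{Riv} that
\[
\max_{[-1,1]}|T_K^{(k)}|=T_K^{(k)}(1)=\prod_{l=0}^{k-1}\frac{K^2-l^2}{2l+1}\le\frac{K^{2k}}{k!},\qquad T_K(1+b)\le\cosh(K\sqrt{2b})\quad(b\ge0).
\]
The factors in the product decrease, so $T_K^{(k+j)}(1)\le T_K^{(k)}(1)T_K^{(j)}(1)$. Taylor expansion at $1$ then gives $T_K^{(k)}(1+b)\le T_K^{(k)}(1)T_K(1+b)$. Hence $|h^{(k)}|\le(1\vee h)K^{2k}/k!$ on $[-1,1]$, and
\begin{equation}\label{e:var}
\frac{\Var\hat h_i}{(1\vee h(\theta_i))^2}\le\sum_{k\ge0}\frac{(K^4/n)^k}{k!^3}\le\exp\bigl(3(K^4/n)^{1/3}\bigr)=m^{3C_0^{-1/3}} .
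\end{equation}
If all $\theta_i\ge-2a$, then $h(\theta_i)\le\exp(2K\sqrt a)=m^{4C_0^{-1/4}}$. In that case $\Var\sum_i\hat h_i\le2m^{5/4}$ by \eqref{e:var}, and
\begin{equation}\label{e:cheb}
\P\Bigl(\Bigl|\sum_{i\in I}\bigl(\hat h_i-h(\theta_i)\bigr)\Bigr|\ge m\Bigr)\le2m^{-3/4}.
\end{equation}
Moreover, $\E e^{\lambda n(\hat\theta_i-\theta_i)}\le e^{n\lambda^2}$ for $|\lambda|\le1$, and $a\le2$. Therefore
\begin{equation}\label{e:max}
\P\bigl(\pm(\hat\theta_i-\theta_i)\ge a\bigr)\le e^{-na^2/4}=m^{-4}.
\end{equation}

\emph{Null case.} Here all $h(\theta_i)\le1$. By \eqref{e:cheb} and \eqref{e:max}, an alarm has probability at most $2m^{-3/4}+2m^{-3}\le m^{-1/2}$. Eighteen alarms have probability at most $m^{-9}=d^{-3}$.

\emph{Alternative case.} If some $\theta_i<-2a$, an alarm has probability at least $1-m^{-4}$ by \eqref{e:max}. Otherwise \eqref{e:cheb} applies. The fourth-order Taylor term gives $h(\theta)\ge-1+cK^8\theta_-^4$ on $[-1,1]$. So, if $C_1$ is large,
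\[
\sum_{i\in I}(h(\theta_i)-1)\ge-4m+cK^8mv^4\ge2m .
\]
An alarm then has probability at least $1-2m^{-3/4}$. A union bound over the runs finishes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{t:errors} and \ref{t:cost}}

\begin{proof}[Proof of Theorem~\ref{t:errors}]
The average in line 2 of Algorithm~\ref{a:main} is unbiased for $S=\E(f(x)-f(X'))^2$. By Chebyshev's inequality, its error is less than $\eps^2/16$ with probability at least $0.99$.

Let $f\in\M$. By exchangeability, $\E|\Delta_if(x,y_i)|=2\E[f(x)\sign(x_i-y_i)]$. Pass from $x$ to $X'$ one coordinate at a time. All intermediate points are uniform, so
\[
S\le2\E|f(x)-f(X')|\le t\sum_i\E|\Delta_if(x,y_i)|=2t\,\E\Bigl[f(x)\sum_i\sign(x_i-y_i)\Bigr]\le2t\sqrt d .
\]
The last step holds because the signs are independent and centered. Under \eqref{e:regime}, $2t\sqrt d=2d^{-1/6}\le\eps^2/16$. The number of local tests is $\sum_jB_j\lesssim W^{-2}$, which is at most $d^2$ for $d\ge d_0$. By Lemma~\ref{l:local}, the type I error is at most $0.01+1/d$.

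Now let $\dist_2(f)\ge\eps$. If $S\ge\eps^2/4$, line 2 rejects with probability at least $0.99$. Otherwise the function $g$ in \eqref{e:smooth} satisfies $\|f-g\|_2\le\eps/2$, so $\dist_2(g)\ge\eps/2$. Put $p=2-2/L\ge7/4$. Monotone approximations of $g$ may be clipped to $[-1,1]$, so $\dist_2(g)^2\le2\dist_p(g)^p$. This gives
\[
\dist_p(g)\ge\eps^{2/p}/8\ge\eps/60 .
\]
Apply Proposition~\ref{p:pairs}(i) with $u$ a small multiple of $\eps$, and then Lemma~\ref{l:sub}. Since $q-p=1/L$, we get $\eps\lesssim L^2\sqrt d\,(\|v\|_q+t)$. We choose $c_0\le1$ in \eqref{e:Wq} so that
\begin{equation}\label{e:3W}
\|v\|_q+t\ge3W .
\end{equation}
Let $\tilde v=v\1\{|I|\le2m\}$, so that $\tilde v\le2$. Since $v\le d^{1/4}$ and $\P(|I|>2m)\le e^{-m/3}$, we have $\|v-\tilde v\|_q\le d^{1/4}e^{-m/6}$. Under \eqref{e:regime}, both this bound and $t$ are at most $W$. Hence $\E\tilde v^q\ge W^q$. On the other hand,
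\[
\tilde v^q\le(W/2)^q+\sum_{j=0}^Ju_{j-1}^q\1\{\tilde v\ge u_j\}.
\]
It follows that $\sum_jB_j\P(\tilde v\ge u_j)\ge8$. By independence and Lemma~\ref{l:local}, the probability that all local tests accept is at most
\[
\prod_j\bigl(1-\tfrac12\P(\tilde v\ge u_j)\bigr)^{B_j}\le e^{-4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cost}]
No design point depends on a response. We have $B_j\lesssim(u_{j-1}/W)^q$ for $j\le J$, and $u_J>W/8$. Also $n_{K_0}\lesssim\log d$ and $n_{K_j}\asymp u_j^{-2}/\log^3d$. The expected size of the design is therefore at most a constant times
\begin{equation}\label{e:cost}
\eps^{-4}+\frac{\log d}{W^q}+\sum_{j=1}^J\frac{u_j^{q-2}}{W^q\log^3d}\ \lesssim\ \eps^{-4}+\frac1{W^2}\Bigl(W^{2-q}\log d+\frac1{(2-q)\log^3d}\Bigr).
\end{equation}
Since $W\le d^{-1/2}$, we have $W^{2-q}\le\exp(-\log(d)/(2L))\lesssim L^4/\log^4d$. Further, $\eps^{-4}\le d^{2/13}\eps^{-2}$. Inserting \eqref{e:Wq} gives the bound on $\bar n$.

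Drawing a subcube or a vertex takes $O(d)$ operations. Each new response updates the $O(mK)$ elementary symmetric polynomials in $O(mK)$ operations, and $mK\lesssim mW^{-1/2}\lesssim d$.
\end{proof}

\subsection{Proofs for Section \ref{s:adapt}}

\begin{proof}[Proof of Theorem~\ref{t:adapt}]
Stage $k$ has at most $\frac43b4^k$ pairs. So, with probability at least $1-\alpha/2$, every estimate in every stage satisfies $|\hat\Delta-\Delta|<a_j$. On this event a monotone function is never rejected, and any pair with $\Delta\ge2a_j$ causes rejection.

If $\dist_2(f)\ge\eps$, Proposition~\ref{p:pairs}(ii) gives $\E\Delta_+^2\ge4^{-k}$ for some $k\ge1$ with $4^k\asymp d\eps^{-2}\log^2(2d/\eps)$. Since $\Delta\le2$,
\[
\Delta_+^2\le4^{-k-1}+\sum_{j=0}^k4^{1-j}\1\{\Delta\ge2a_j\},
\]
and hence $\sum_j4^{k-j}\P(\Delta\ge2a_j)\ge3/16$. Stage $k$ fails to contain a pair with $\Delta\ge2a_j$ with probability at most $e^{-3b/16}\le\alpha/2$. By sub-Gaussian concentration, one estimate needs $O((\sigma\vee1)^24^j\log(1/\delta_k))$ observations. The first $k$ stages thus need at most $C_\alpha(\sigma\vee1)^2k^24^k$.
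\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:fixed}]
Run only the stage $k$ of the preceding proof, with $d=1$. Replace averages of replicates by local polynomial estimators of degree $\lceil\beta\rceil-1$. For a bandwidth $h\to0$ with $nh\to\infty$, such an estimator is a linear function of $O(nh)$ responses, computable in time $O(nh)$. Its bias is $O(h^\beta)$ and its variance is $O(1/(nh))$, uniformly on $[0,1]$ and over the H\"older ball \cite[Proposition~1.13 and Lemma~1.5]{Tsy}.

At level $j$, take $h=C'a_j^{-2}\log(n)/n$. For large $C'$, the stochastic error exceeds $a_j/8$ with probability at most $n^{-2}$. Since $a_j\gtrsim\eps/\log n$, the bias is at most $a_j/8$ if the constant in $\eps_n$ is large. There are $O(n)$ pairs, so all estimates are accurate with probability at least $1-\alpha/2$. This union bound does not require independent estimates, and the rest of the error analysis is unchanged. The runtime is $O(k4^k\log n)=O(\eps^{-2}\log^4n)$. The lower bound is the two-point bound at the start of Appendix~\ref{s:lower}.
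\end{proof}

\subsection{Upper bounds in Theorem \ref{t:main}}

By Remark~\ref{r:noise}, it suffices to treat model (B), with $\eps/3$ renamed $\eps$.

\emph{Part (i).} Since $\dist_p\le\dist_2$, we may take $p=2$. Under \eqref{e:regime}, use Algorithm~\ref{a:main}, but accept at once if its design has more than $10\bar n$ points. By Markov's inequality, both error probabilities are at most $1/5$. If \eqref{e:regime} fails, then $\log d\lesssim L$. Use Algorithm~\ref{a:pair} with $\alpha=1/3$, stopped at the bound in Theorem~\ref{t:adapt}. It takes $O(dL^4/\eps^2)=O(dL^7/(\eps^2\log^3d))$ observations.

\emph{Part (iii).} Extend $f$ to $[0,1]^d$ by rounding each coordinate. This preserves $\dist_p$, because averaging over the $2^d$ cells preserves monotonicity and contracts $L^p$. For bounded $d$, Theorem~\ref{t:adapt} suffices. For large $d$, condition \eqref{e:regime} holds. Run Algorithm~\ref{a:main} with uniform partners, and with
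\[
W=c_0\eps/\sqrt d,\qquad q=p\vee\tfrac74
\]
in place of \eqref{e:Wq}. Only the proof of \eqref{e:3W} changes. When $S<\eps^2/4$, we have $\dist_q(g)\ge\eps/2$. The function $g$ is constant on the cells. Let $g_i$ replace $g$ by its mean on every line in direction $i$ along which $g$ decreases. Then $|g-g_i|=\rho_i$. Proposition~\ref{p:iso}, \eqref{e:lorentz} and Lemma~\ref{l:sub} give $\eps\lesssim\sqrt d(\|v\|_q+t)$, which is \eqref{e:3W}. Since $q<2$ is fixed, \eqref{e:cost} is of order $d/(\eps^2\log^3d)$. Truncate the design as in part (i).\qed

\section{Proof of the lower bound}\label{s:lower}

Since $\dist_1\le\dist_p$, we may take $p=1$. Put $z_i=2x_i-1$. The argument applies without change to $[0,1]^d$ and $\{0,1\}^d$, so it proves Theorem~\ref{t:main}(ii) and the lower bound in (iii). We use Harris' inequality in the following form: if $S$ is a sum of some of the $z_i$, then $\E[h\sign S]\ge0$ for all integrable $h\in\M$. Consequently,
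\begin{equation}\label{e:harris}
\dist_1(f)\ge-\E[f\sign S].
\end{equation}

\emph{A two-point bound.} By \eqref{e:harris}, $f=-2\eps z_1$ has $\dist_1(f)\ge\eps$. Each observation adds at most $4\eps^2/\sigma^2$ to the Kullback--Leibler divergence between $f$ and the zero function, whatever the design. Pinsker's inequality gives $N_1^*\gtrsim\sigma^2/\eps^2$. This settles bounded $d$. From now on $d$ is large, and $K=\lceil2\log d\rceil$.

\begin{lemma}\label{l:prior}
There are finitely supported probability measures $\nu_0$ on $[0,2K^2]$ and $\nu_1$ on $\{-1\}\cup[0,2K^2]$ such that $\nu_1(\{-1\})\ge c_2$ and $\int b^2d\nu_1\le C_2$, for constants $c_2,C_2>0$. Moreover, every function $P$ analytic near the disc $|\zeta|\le6K^2$ satisfies
\begin{equation}\label{e:contour}
\Bigl|\int P\,d(\nu_0-\nu_1)\Bigr|\le4\cdot8^{-K}\int_0^1|P(6K^2e^{2\pi\mathrm is})|\,ds .
\end{equation}
\end{lemma}

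\begin{proof}
Let $T(\zeta)=T_K(1-\zeta/K^2)$. Its zeros are $\zeta_k=K^2(1-\cos\varphi_k)$, with $\varphi_k=(2k-1)\pi/(2K)$ and $k\in[K]$. They satisfy
\[
\frac{(2k-1)^2}2\le\zeta_k\le\frac{\pi^2(2k-1)^2}8,\qquad|T'(\zeta_k)|=\frac1{K\sin\varphi_k}\ge\frac1{\pi k}.
\]
Also $1\le T(-1)\le\cosh\sqrt2$, and $T\ge\cos(\pi/\sqrt8)>0$ on $[0,1/4]$. The polynomial
\[
F(\zeta)=(\zeta+1)\,\zeta\,(\zeta-\tfrac18)(\zeta-\tfrac14)\,T(\zeta)
\]
has simple zeros. Let $\eta$ be the signed measure with mass $1/F'(\zeta)$ at each of them. The bounds above give $\eta(\{-1\})\le-1/4$, bounded masses at $-1,0,\frac18,\frac14$, and $|\eta(\{\zeta_k\})|\lesssim k^{-7}$. Hence $\int(1+b^2)\,d|\eta|\lesssim1$.

By the residue theorem,
\[
\int P\,d\eta=\frac1{2\pi\mathrm i}\oint_{|\zeta|=6K^2}\frac{P(\zeta)}{F(\zeta)}\,d\zeta .
\]
Taking $P=1$ and enlarging the circle shows that $\eta$ has total mass zero. So its Jordan decomposition is $\eta=\kappa(\nu_0-\nu_1)$, with probability measures $\nu_0,\nu_1$ and $1/4\le\kappa\lesssim1$. These have the stated supports and bounds. On the circle, $|T(\zeta)|=2^{K-1}\prod_k(|\zeta-\zeta_k|/K^2)\ge8^K/2$, so $|F(\zeta)|\ge8^K|\zeta|$. This gives \eqref{e:contour}.
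\end{proof}

For a large constant $C_3$, put $\lambda=C_3\eps/\sqrt d$ and
\[
f_b(x)=\frac14\tanh\Bigl(\lambda\sum_{i=1}^db_iz_i\Bigr).
\]
After fixing $C_3$, choose $\eps_0$ so small that, for all $d$,
\[
\lambda\sqrt d\le1,\qquad20C_2\lambda^2d\le1/2,\qquad6K^2\lambda\le\pi/4 .
\]

\emph{Separation.} If $b\sim\nu_0^{\otimes d}$, then $f_b\in\M$. Let $b\sim\nu_1^{\otimes d}$ and $A=\{i:b_i=-1\}$. With probability at least $0.9$, we have $|A|\ge c_2d/2$ and $|b|^2\le20C_2d$. Fix such a $b$, and put $S=\sum_{i\in A}z_i$ and $R=\lambda\sum_{i\notin A}b_iz_i$. These are independent and $S$ is symmetric, so \eqref{e:harris} gives
\[
\dist_1(f_b)\ge\tfrac18\,\E\bigl[\tanh(R+\lambda|S|)-\tanh(R-\lambda|S|)\bigr].
\]
Chebyshev's inequality gives $\P(|R|\le1)\ge1/2$. The Paley--Zygmund inequality gives $\P(|S|\ge\sqrt{|A|}/4)\ge3/16$. On the intersection of these events, the bracket is at least $\lambda\sqrt{|A|}/(2\cosh^22)$, and it is always nonnegative. Hence $\dist_1(f_b)\ge\eps$ if $C_3$ is large.

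\emph{Indistinguishability.} Consider a sequential design with $n$ observations, padded with dummy observations if it stops early. Condition on its external randomness, so that $X_l$ is a function of the earlier responses $y_{<l}$. The responses have joint density
\[
P_b(y)=\prod_{l=1}^n\chi\bigl(y_l,\,f_b(X_l(y_{<l}))\bigr).
\]
Here $\chi(y,\mu)$ is the $\mathcal N(\mu,\sigma^2)$ density in model (G), and $(1+y\mu)/2$ in model (B).

Keep all coordinates of $b$ real except one, $b_i=\zeta$, which we let range over the disc $|\zeta|\le6K^2$. The argument of $\tanh$ then has imaginary part at most $6K^2\lambda\le\pi/4$ in modulus. On that strip, $|\tanh|\le1$ and $|\tanh'|\le2$. So $P_b(y)$ is analytic in $\zeta$. At every design point, $\mu=f_b(x)$ satisfies $|\mu|\le1/4$ and $|\im\mu|\le3K^2\lambda$.

The integral of $|\chi(\cdot,\mu)|$ equals $\exp((\im\mu)^2/(2\sigma^2))$ in model (G), and is at most $1+(\im\mu)^2$ in model (B). Integrating out $y_n,\dots,y_1$ in turn, we obtain
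\[
\int|P_b(y)|\,dy\le\exp(9nK^4\lambda^2/\sigma^2).
\]
This bound holds however the design reacts to the responses.

Suppose that $9nK^3\lambda^2\le\sigma^2$, so that the bound is at most $e^K$. Change the laws of $b_1,\dots,b_d$ from $\nu_0$ to $\nu_1$ one at a time. By \eqref{e:contour} and Fubini's theorem, each change moves the law of the data by at most $2(e/8)^K\le2d^{-2}$ in total variation. The two mixtures are therefore within $2/d$ of each other. A test with error probabilities at most $1/3$ would separate them by at least $0.9\cdot\frac23-\frac13>\frac14$, which is impossible for large $d$. Hence
\[
N_1^*(d,\eps)>\frac{\sigma^2}{9K^3\lambda^2}\gtrsim\frac{\sigma^2d}{\eps^2\log^3d}.\tag*{\qed}
\]

\end{document}
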